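# Stability of the plastic plateau in stick-slip fiber bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the plastic plateau of a stick-slip fiber bundle can be followed under an increasing load. For quenched disorder we prove that every threshold density with tail probability $o(x^{-3})$ produces a stress overshoot, so that a bundle with many allowed slips crosses its plateau in one avalanche. The exponent 3 is sharp. The critical Weibull exponent, previously reported to approach 1 as the number $k_{max}$ of slips grows, in fact tends to zero as $(3/\ln k_{max})^{1/2}$. Annealed disorder is qualitatively different: the plateau is stable exactly when the stationary load distribution of a fiber is infinitely divisible. For Weibull exponent $m$ this means $m\le1$, and as $m\downarrow1$ the number of slips needed for instability is of order $1/(m-1)$.

---

Many materials respond to a load by releasing length stored in their structure. Proteins unfold in spider silk [1], and particles rearrange in chains of magnetic beads [2]. Halász and Kun described such systems by a bundle of fibers which slip up to $k_{max}$ times at random thresholds [3]. They derived its constitutive equation and found a plastic plateau, qualitatively the same for quenched and annealed disorder. For quenched Weibull thresholds they later identified a phase with only small avalanches (POP) and a phase with a macroscopic one (SNAP) [4]. They computed the phase boundary numerically and reported that the critical Weibull exponent decreases from $e$ at $k_{max}=1$ to 1 as $k_{max}\to\infty$. In that picture, sufficiently strong disorder stabilizes a plateau of any length.

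Here we treat the regime of many slips analytically. We show that no quenched threshold density with a finite third moment stabilizes an arbitrarily long plateau, however broad it is. For Weibull thresholds we derive three terms of the phase boundary, which corrects the limit given in Ref. [4]. We then obtain the stability condition for annealed disorder, which Ref. [4] did not treat, and the order of divergence of its phase boundary.

The model [3] has $N$ parallel fibers with Young modulus $E=1$ at a common strain $\varepsilon$. When the load of a fiber reaches its threshold, the fiber slips and its load drops to zero. After $K\equiv k_{max}$ slips it stays elastic. Fibers are independent. The thresholds $X>0$ have density $p$, distribution function $P$, tail $Q=1-P$ and mean $\mu$. The successive thresholds $X_1,X_2,\ldots$ of one fiber are equal (quenched disorder) or independent (annealed disorder).

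The $k$th slip occurs at the strain $S_k=X_1+\dots+X_k$, whose density we call $f_k$. A fiber carries the load $\varepsilon-\sum_{k\le K}X_k\mathbf 1(S_k\le\varepsilon)$. For both kinds of disorder, symmetry lets us replace $X_k$ by $S_k/k$ in the average. The constitutive equation is therefore

$$
\sigma_K(\varepsilon)=\varepsilon-\int_0^\varepsilon a_K(x)\,dx,\qquad a_K(\varepsilon)=\sum_{k=1}^K\frac{\varepsilon}{k}f_k(\varepsilon). \tag{1}
$$

The quenched case of this formula appears in Ref. [4]. As $K\to\infty$, $\sigma_K$ decreases to a continuous limit $\sigma_\infty$, uniformly on bounded intervals.

We take $N\to\infty$ first. The released length is monotone in $\varepsilon$, so by the law of large numbers the curve of a finite bundle converges to Eq. (1) uniformly on bounded intervals. Under a slowly increasing load, the strain is the first point at which this curve reaches the load. An interval on which $\sigma_K$ lies below an earlier value is thus crossed in one macroscopic avalanche.

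We call the bundle *stable* if $\sigma_K$ is nondecreasing, that is, if $a_K\le1$ almost everywhere. Otherwise it is *unstable*, which is the SNAP phase. Since $a_K$ increases with $K$, there is a critical number $K_c\le\infty$ such that the bundle is unstable exactly for $K\ge K_c$. Moreover, $K_c=\infty$ if and only if $\sigma_\infty$ is nondecreasing.

We first consider quenched disorder, where $f_k(\varepsilon)=p(\varepsilon/k)/k$. With unlimited slips the load of a fiber is a sawtooth, and $\sigma_\infty(\varepsilon)=\langle X\{\varepsilon/X\}\rangle$, where braces denote the fractional part. For $\mu<\infty$, the Riemann–Lebesgue lemma for periodic functions, applied in the variable $1/X$, gives the plateau stress $\sigma_\infty(\infty)=\mu/2$.

**(A)** *If $x^3Q(x)\to0$ as $x\to\infty$, in particular if $\langle X^3\rangle<\infty$, then the quenched bundle has*

$$
\sigma^*\equiv\max_\varepsilon\sigma_\infty(\varepsilon)>\frac{\mu}{2}\qquad\text{and}\qquad K_c<\infty. \tag{2}
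$$

*The hypothesis cannot be weakened to $Q(x)=O(x^{-3})$.*

To prove this, note that the Laplace transform in $\varepsilon$ of $x/2-x\{\varepsilon/x\}$ is $(x/2s)\coth(sx/2)-1/s^2$. Differentiating in $s$ and averaging over the threshold gives

$$
\int_0^\infty\varepsilon e^{-s\varepsilon}\left[\frac\mu2-\sigma_\infty(\varepsilon)\right]d\varepsilon=\frac{\langle H(sX/2)\rangle}{s^3},\qquad H(v)=v\coth v+\frac{v^2}{\sinh^2v}-2. \tag{3}
$$

The quadratic terms in $H$ cancel, leaving $H(v)=2v^4/45+O(v^6)$. For large $v$ we have $H(v)=O(v)$. Hence $|H(v)|\le\text{const}\cdot\min(v^4,v)$. After integration by parts, the right side of Eq. (3) is bounded in absolute value by a constant times

$$
\int_0^\infty\min(1,u^{-3})\,(u/s)^3\,Q(u/s)\,du .
$$

This tends to zero as $s\to0$, by dominated convergence.

Suppose that $\sigma_\infty\le\mu/2$ everywhere. Then the integrand in Eq. (3) is nonnegative, and it is positive for $0<\varepsilon<\mu/2$ because $\sigma_\infty(\varepsilon)\le\varepsilon$. The left side is then positive and increases as $s\to0$, a contradiction. So $\sigma_\infty$ exceeds its limit somewhere and is not monotone, which proves Eq. (2).

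For sharpness, take the inverse gamma density $p(x)=x^{-\alpha-1}e^{-1/x}/\Gamma(\alpha)$. At $\alpha=3$ its tail is $Q\simeq x^{-3}/6$, and

$$
a_\infty(\varepsilon)=\frac1{2\varepsilon^3}\sum_{k\ge1}k^2e^{-k/\varepsilon}=\frac{v^3\cosh v}{\sinh^3v}<1,\qquad v=\frac1{2\varepsilon}. \tag{4}
$$

The last step is Lazarević's inequality [5]. It follows by comparing the coefficients of $v^n/n!$, since $n(n-1)(n-2)\le(3^n-3)/4$ for odd $n\ge3$, strictly for $n\ge7$. This bundle is stable for every $K$, which completes the proof of (A).

Quenched stability is preserved when the thresholds are multiplied by an independent random factor $Y>0$, because the new constitutive curve is $\langle Y\sigma_K(\varepsilon/Y)\rangle$. A gamma variable of shape $\alpha<3$ is one of shape 3 times an independent beta variable. Together with (A), this shows that the inverse gamma bundle is stable for all $K$ exactly when $\alpha\le3$.

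The overshoot makes the plateau inaccessible under load control. Choose $\varepsilon_0$ such that $\sigma_\infty\le(\sigma^*+\mu/2)/2$ for $\varepsilon\ge\varepsilon_0$. Since $\sigma_K\ge\sigma_\infty$, the load reaches $\sigma^*$ before $\varepsilon_0$. For any $L$ and all large $K$ we have $\sigma_K<\sigma^*$ on $[\varepsilon_0,L]$, so a single avalanche covers this interval.

We now specialize to the Weibull law $Q(x)=e^{-x^m}$ used in Refs. [3,4]. By (A), $K_c(m)$ is finite for every $m>0$.

For the exponential case $m=1$ this can be checked by hand. We have $a_K(3)=\sum_{k\le K}g(k)$ with $g(t)=3t^{-2}e^{-3/t}$, which is convex for $t\ge5$. The trapezoidal rule on $[5,K]$ gives

$$
a_K(3)\ge\sum_{k=1}^4g(k)+\frac{g(5)}2-e^{-3/5}+e^{-3/K}>0.012+e^{-3/K}. \tag{5}
$$

The right side exceeds 1 for $K\ge250$. The phase boundary therefore crosses $m=1$ at a finite $K$. Its actual asymptotic form is as follows.

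**(B)** *For each $K$ there is an exponent $m_c(K)$ such that the quenched Weibull bundle is stable for $m<m_c(K)$ and unstable for $m>m_c(K)$. As $m\to0$,*

$$
\ln K_c(m)=\frac3{m^2}+\frac2m\ln\frac1m+\frac{C+o(1)}m, \tag{6}
$$

*where, in terms of the Riemann zeta function,*

$$
C=2-\frac{3\zeta''(-2)}{2\zeta'(-2)}-\ln|\zeta'(-2)|\approx2.25 .
$$

*Consequently $m_c(K)\simeq\sqrt{3/\ln K}$ as $K\to\infty$.*

To see that there is a single boundary, let $m'<m$. Let $V$ be an independent one-sided stable variable with $\langle e^{-tV}\rangle=\exp(-t^{m'/m})$ [6]. If $X$ has Weibull exponent $m$, then $XV^{-1/m}$ has exponent $m'$. Stability at $m$ therefore implies stability at $m'$. Also $m_c\le e$, because $\max a_1=m/e$.

To derive Eq. (6), put $y=\varepsilon^m$. The terms of $a_K$ are $\varphi(k)=my\,k^{-1-m}\exp(-yk^{-m})$. We write

$$
a_K-1=D-R_K,\qquad D=a_\infty-1,\qquad R_K=\sum_{k>K}\varphi(k),
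$$

so that the bundle is unstable exactly when $D>R_K$ for some $y$. Comparing each $\varphi(k+1)$ with an integral over $[k,k+1]$ gives

$$
(1+1/K)^{-1-m}\left(1-e^{-yK^{-m}}\right)\le R_K\le yK^{-m}. \tag{7}
$$

For $D$ we use a Mellin representation of the type known as Müntz's formula [7]. Insert $ye^{-y}=(2\pi i)^{-1}\int\Gamma(1+z)y^{-z}dz$, with $-1<\operatorname{Re}z<0$, into each $\varphi(k)$. The sum over $k$ produces $Z(mz)$, where $Z(r)\equiv\zeta(1-r)$. We move the contour to the right, which is allowed because $\zeta$ grows only polynomially in vertical strips. The pole at $z=0$ contributes 1, so

$$
D=\frac m{2\pi i}\int_{c-i\infty}^{c+i\infty}\Gamma(1+z)\,Z(mz)\,y^{-z}\,dz,\qquad c>0. \tag{8}
$$

Fix $\Lambda>0$ and let $K$ be the integer part of $(\Lambda m^{-2}e^{3/m+C})^{1/m}$. Equation (6) follows if, for small $m$, this bundle is unstable when $\Lambda>1$ and stable when $\Lambda<1$. We examine three ranges of $y$.

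For $y\le1/m$, the function $\varphi$ decreases on $[1,\infty)$. Hence $a_\infty\le\varphi(1)+\int_1^\infty\varphi=1-(1-my)e^{-y}$, and $D\le0$.

For $1/m\le y\le4/m$, take $c=y-1$ and set $r=m(y-1)$, which lies in $[1/2,4]$ for small $m$. Equation (8) becomes $D=mye^{-y}B$, with

$$
B=\int_{-\infty}^\infty W(\tau)Z(r+im\tau)\,d\tau,\qquad W(\tau)=\frac{e^y\,\Gamma(y+i\tau)}{2\pi\,y^{y+i\tau}}. \tag{9}
$$

Euler's integral gives $W(\tau)=(2\pi)^{-1}\int e^{i\tau v}\exp[y(1+v-e^v)]\,dv$. By Fourier inversion, the moments of $W$ of orders 0, 1 and 2 are $1$, $0$ and $y$. Furthermore,

$$
\frac{|\Gamma(y+i\tau)|}{\Gamma(y)}=\prod_{n\ge0}\left[1+\frac{\tau^2}{(y+n)^2}\right]^{-1/2}\le\left(1+\frac{\tau^2}{4y^2}\right)^{-y/2},
$$

where we kept only the factors with $n\le y$. With Stirling's formula this gives $\int|W||\tau|^jd\tau=O(y^{j/2})$ for each fixed $j\ge0$. Since $Z'''$ is polynomially bounded in the strip $1/2\le\operatorname{Re}r\le4$, Taylor's formula yields

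$$
B=Z(r)-\tfrac12m^2y\,Z''(r)+O(m^{3/2}), \tag{10}
$$

uniformly in this range.

The function $Z$ is negative on $(0,3)$. At $r=3$, which corresponds to the first trivial zero of $\zeta$, it has a simple zero with slope $b=-\zeta'(-2)=\zeta(3)/4\pi^2$. Put $y=3/m+t$, so that $r=3+m(t-1)$. For bounded $t$, Eq. (10) reads

$$
B=mb\,(t-t_0)+o(m),\qquad t_0=1+\frac{3Z''(3)}{2b}.
$$

On the whole range $B=Z(r)+O(m)$, so $B\le\text{const}\cdot m(1+|t|)$. Also $Z(r)\le-\text{const}\cdot(3-r)$ on $[1/2,3]$, so $B<0$ once $t$ is below a fixed negative number. Only bounded $t$ therefore matters for the maximum of $e^{-y}B$. The function $(t-t_0)e^{-t}$ peaks at $t_0+1$, and we obtain

$$
\max e^{-y}B\simeq mb\,e^{-3/m-t_0-1}=m\,e^{-3/m-C}. \tag{11}
$$

For our choice of $K$, Eq. (7) gives $R_K=yK^{-m}[1+o(1)]$ uniformly in this range. Thus $\max D/R_K\to\Lambda$.

For $y\ge4/m$, keep the contour at $c=4/m-1$. Since $|y^{-z}|$ decreases with $y$, the bounds on $|W|$ at $y=4/m$ give $D=O(e^{-4/m})$ uniformly. Equation (7) gives $R_K\ge\text{const}\cdot me^{-3/m}$, so $D<R_K$ for small $m$.

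The middle range alone decides stability, and Eq. (6) is proved. Evaluating it at $m=(1\pm\eta)\sqrt{3/\ln K}$, with $\eta$ small and fixed, gives the last assertion of (B).

The length of the avalanche that crosses the plateau can also be found. A fiber with $KX\le\varepsilon$ carries $\varepsilon-KX$ instead of a load between 0 and $X$. Therefore

$$
\sigma_K(\varepsilon)-\sigma_\infty(\varepsilon)=K\int_0^{\varepsilon/K}P(x)\,dx+O\!\left(\frac\varepsilon KP(\varepsilon/K)\right). \tag{12}
$$

For fixed $m$ and $\varepsilon=tK^{m/(1+m)}$, this tends to $t^{1+m}/(1+m)$ as $K\to\infty$, uniformly for bounded $t$. The avalanche starts at the load $\sigma^*+o(1)$ and stops when $\sigma_K$ regains that value. It thus ends at the strain

$$
\varepsilon\simeq\left[(1+m)(\sigma^*-\mu/2)\,K^m\right]^{1/(1+m)}. \tag{13}
$$

Reference [3] also considers fibers that break at their $K$th slip. The constitutive curve is then $\langle X\{\varepsilon/X\}\mathbf 1(KX>\varepsilon)\rangle$, which increases to $\sigma_\infty$ with $K$. Under the hypothesis of (A), the fracture strength therefore increases to $\sigma^*$, and for large $K$ the failure strain stays below $\varepsilon_0$. This proves the convergence of the strength observed numerically in Ref. [3], and shows that its limit exceeds the plateau stress.

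We turn to annealed disorder, assuming $\mu<\infty$. With unlimited slips, the load of a fiber is the age of a renewal process, whose stationary density is $Q(x)/\mu$ [6]. Here $f_k$ is the $k$-fold convolution of $p$. Let $\kappa=1-a_\infty$ be the slope of $\sigma_\infty$, and let a hat denote the Laplace transform. Equation (1) gives $\hat a_\infty=-\hat p'/(1-\hat p)$. Since $\hat Q=(1-\hat p)/s$, we find

$$
\hat\kappa=-\frac{\hat Q'}{\hat Q},\qquad\text{that is,}\qquad\varepsilon Q(\varepsilon)=\int_0^\varepsilon\kappa(t)\,Q(\varepsilon-t)\,dt. \tag{14}
$$

**(C)** *The annealed bundle is stable for every $K$ if and only if the density $Q/\mu$ is infinitely divisible. For Weibull thresholds this holds exactly when $m\le1$. Moreover,*

$$
0<\liminf_{m\downarrow1}\,(m-1)K_c(m)\le\limsup_{m\downarrow1}\,(m-1)K_c(m)<\infty. \tag{15}
$$

A law on $[0,\infty)$ with Laplace transform $\omega$ is infinitely divisible if and only if $-\omega'/\omega$ is the Laplace transform of a positive measure [6, Sec. XIII.7]. By Eq. (14), for $Q/\mu$ this means $\kappa\ge0$, which proves the first assertion. The infinite divisibility of $Q/\mu$ was studied by Steutel [8,9], and the probabilistic criterion is his. What Eq. (1) adds is its identification with mechanical stability.

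For $m\le1$ the function $e^{-x^m}$ is completely monotone, and completely monotone densities are infinitely divisible by the Goldie–Steutel theorem [9]. For $m>1$ we have $Q(\varepsilon-t)/Q(\varepsilon)\ge\exp(t\varepsilon^{m-1})$. If $\kappa\ge0$, Eq. (14) would give $\varepsilon\ge\int_0^\varepsilon\kappa(t)\exp(t\varepsilon^{m-1})\,dt$. This fails for large $\varepsilon$, since $\kappa$ is not identically zero.

To prove Eq. (15), put $\delta=m-1$, $u=\delta\varepsilon$ and $\theta=\delta^{-\delta}$, so that $\theta\to1$ as $\delta\to0$. Define

$$
G_\delta(u)=e^{\theta\varepsilon}Q(\varepsilon)=\exp\left[\theta u\,\frac{1-u^\delta}\delta\right],\qquad\kappa_\delta(u)=e^{\theta\varepsilon}\kappa(\varepsilon).
$$

Equation (14) becomes $uG_\delta=\kappa_\delta*G_\delta$. Differentiation turns it into the Volterra equation

$$
\kappa_\delta+G_\delta'*\kappa_\delta=(uG_\delta)'. \tag{16}
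$$

As $\delta\to0$, $G_\delta$ tends to $G_0(u)=u^{-u}$. On any bounded interval the right side of Eq. (16) converges uniformly. The kernel $G'_\delta$ converges in $L^1$, being dominated by a multiple of $1+|\ln u|$. In a norm weighted by $e^{-\lambda u}$ with $\lambda$ large, convolution with $G'_\delta$ has norm at most $1/2$ for all small $\delta$. Hence $\kappa_\delta$ converges uniformly on bounded intervals to the continuous solution $\kappa_0$ of

$$
u=\int_0^u\kappa_0(t)\,\frac{u^u}{(u-t)^{u-t}}\,dt,\qquad\kappa_0(0)=1. \tag{17}
$$

This solution takes negative values. Indeed, the kernel in Eq. (17) lies between $u^t$ and $(eu)^t$. If $\kappa_0\ge0$, the lower bound at large $u$ forces $\kappa_0(t)=0$ for $t>1$. The upper bound then gives $u=O(u/\ln u)$, which is false. Let $u_1$ be the first zero of $\kappa_0$ and $u_2=\inf\{u:\kappa_0(u)<0\}$, so that $0<u_1\le u_2<\infty$.

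It remains to include the finite number of slips. With $T_k=\varepsilon f_k(\varepsilon)/k$, the slope of the constitutive curve satisfies

$$
e^{\theta\varepsilon}\sigma_K'(\varepsilon)=\kappa_\delta(u)+\sum_{k>K}e^{\theta\varepsilon}T_k. \tag{18}
$$

If positive numbers $x_1,\ldots,x_k$ sum to $\varepsilon$, then $k^{-\delta}\varepsilon^m\le\sum x_i^m\le\varepsilon^m$. Dirichlet's integral for the convolution therefore gives

$$
M_ke^{-\varepsilon^m}\le T_k\le M_ke^{-k^{-\delta}\varepsilon^m},\qquad M_k=\frac{m\,\Gamma(1+m)^k\,\varepsilon^{km}}{\Gamma(1+km)}. \tag{19}
$$

Using $\varepsilon^m=\theta\varepsilon u^\delta$ and $1-x^\delta\le-\delta\ln x$, we deduce

$$
M_k\,G_\delta(u)\le e^{\theta\varepsilon}T_k\le M_k\,(k/u)^{\theta u}. \tag{20}
$$

We take $K=\lfloor c/\delta\rfloor$ with $c>0$ fixed, and use $(n/e)^n\le\Gamma(1+n)\le e\sqrt n\,(n/e)^n$ for $n\ge1$.

Suppose first that $c>eu_2$. Fix $u<c/e$ with $\kappa_0(u)<0$. For $k>K$ we have $e\varepsilon/k<eu/c<1$. Thus $M_k\le mq^k$ for small $\delta$, with a fixed $q<1$. By Eq. (20), the sum in Eq. (18) tends to zero, and the bundle is unstable.

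Suppose next that $c<eu_1$, and choose $u'$ between $c/e$ and $u_1$. For small $\delta$ the slope is positive in each of three ranges.

- For $u\le u'$ we have $\kappa_\delta>0$, by uniform convergence.
- For $u'\le u\le5c$, keep only the term $k=\max(K+1,\lceil\varepsilon\rceil)$ in Eq. (18). Here $km/\varepsilon\le\max(c/u',1)+o(1)$, which stays below $e$ by a fixed margin. Hence $M_k\to\infty$ uniformly, while $\kappa_\delta$ and $1/G_\delta$ remain bounded.
- For $u\ge5c$, every $k\le K$ has $\rho\equiv(\varepsilon/k)^m\ge5$. For $m\le2$, Eq. (19) gives $T_k\le m[\Gamma(1+m)(e/m)^m\rho e^{-\rho}]^k\le2\cdot5^{-k}$, so $a_K\le1/2$.

The bundle is therefore stable. This proves Eq. (15), with the lower limit at least $eu_1$ and the upper limit at most $eu_2$. The two constants agree if $\kappa_0$ changes sign at its first zero, which we have not proved.

The width of the threshold distribution does not determine annealed stability. For the gamma density $p(x)=x^3e^{-x}/6$, summing Eq. (1) gives $\kappa=e^{-\varepsilon}(4-2\cos\varepsilon-e^{-\varepsilon})>0$. This bundle has relative standard deviation $1/2$ and is stable for all $K$. A Weibull bundle with $m$ slightly above 1 is almost twice as broad, yet is unstable for large $K$.

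In summary, the two kinds of disorder lead to different phase diagrams when many slips are allowed. A quenched bundle overshoots its plateau whenever the threshold tail decays faster than $x^{-3}$, and its Weibull phase boundary falls to zero according to Eq. (6). An annealed Weibull bundle is stable for every number of slips when $m\le1$. In that range, which includes the exponential example of Ref. [3], redrawing the thresholds removes the macroscopic avalanche altogether. These results concern infinite bundles with global load sharing. Since the negative slope is exponentially small for small $m$, it remains to find how many fibers are needed to resolve it, and whether the exponent 3 survives localized load sharing.

---

[1] F. Vollrath and D. Porter, Soft Matter **2**, 377 (2006).

[2] E. M. Furst and A. P. Gast, Phys. Rev. Lett. **82**, 4130 (1999).

[3] Z. Halász and F. Kun, Phys. Rev. E **80**, 027102 (2009); arXiv:0909.3174.

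[4] Z. Halász and F. Kun, EPL **89**, 26008 (2010); arXiv:1010.3917.

[5] D. S. Mitrinović, *Analytic Inequalities* (Springer, Berlin, 1970).

[6] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, New York, 1971), Chaps. XI and XIII.

[7] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford University Press, Oxford, 1986), Sec. 2.11.

[8] F. W. Steutel, Ann. Math. Statist. **40**, 1109 (1969).

[9] F. W. Steutel and K. van Harn, *Infinite Divisibility of Probability Distributions on the Real Line* (Marcel Dekker, New York, 2004).
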